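# Optimal feedback without shocks is free of the curse of dimensionality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study infinite-horizon optimal stabilization of nonlinear control-affine systems. If optimal controls are unique on a sublevel set of the value function, the optimal feedback can be computed to accuracy $\varepsilon$ with $C\varepsilon^{-O(1)}$ evaluations of the data, with $C$ independent of the dimension. No global convexity, separability or quantitative smoothness of the value function is assumed. The computation is an explicit deep network, which is exponentially stabilizing and nearly optimal. For regular solutions we obtain a bound that is polynomial in all constants and almost linear in $1/\varepsilon$, also for nonconvex Hamiltonians. Without uniqueness, exponentially many evaluations can be necessary, and polynomial-size circuits do not exist unless $\mathrm{NP}\subset\mathrm{P/poly}$.

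## 1. Introduction

Consider the system $\dot y=b(y,u):=f(y)+g(y)u$, with $y\in\mathbb R^n$ and $u\in\mathbb R^m$, and the cost
$$J(y,u)=\int_0^\infty L(y,u)\,dt,\qquad L(x,u)=\ell(x)+\tfrac12|u|^2 .$$
Let $V(x)$ be the infimum of $J$ over trajectories starting at $x$. Where $V$ is differentiable, the optimal feedback is $F^*=-g^\top\nabla V$. Points of nondifferentiability are called *shocks*. Neural networks are used to approximate $F^*$ in the hope of avoiding a cost exponential in $n$. We ask when this hope is justified.

### 1.1 Previous results

Kunisch and Walter [1] proved that stabilizing, nearly optimal network feedbacks exist if $F^*\in C^{1,1}$ and the linearized closed loop is stable. Kunisch and Vásquez-Varas [2] proved convergence results for nonsmooth $V$. These theorems rest on density arguments and do not bound the size of the network.

The known bounds that avoid the curse of dimensionality require special structure:

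- Hopf-type representation formulas [3, 4];
- convexity of the total cost in the control, for compositional data [5, 6];
- decaying sensitivity along a graph [7];
- a diffusion term [8].

Methods based on characteristics [9, 10] avoid grids, but in general leave a nonconvex problem with no global complexity guarantee. Global convergence of trajectory optimization is known when the linearized dynamics are surjective and there is no control cost [11]. To my knowledge, no polynomial bound was known for general nonlinear stabilization problems, even with smooth $V$.

### 1.2 Setting

We write $|\cdot|$ for Euclidean and operator norms, $\|\cdot\|$ for the norm of $L^2(0,\infty)$, and $W=H^1(0,\infty)$. Recall that $\sup|y|\le\|y\|_W$. An exponent $O(1)$ is an absolute constant.

**Assumption (A).** For some $\Lambda\ge2$:

1. $f(0)=0$. The maps $Df,g,Dg$ are bounded by $\Lambda$, and $Df,Dg,\nabla\ell$ are $\Lambda$-Lipschitz.
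2. $\ell(0)=0$, $\ell(x)\ge|x|^2/\Lambda$, and $\ell$ is $1/\Lambda$-strongly convex on $\{|x|\le1/\Lambda\}$.
3. With $A=Df(0)$ and $B=g(0)$, there is $K$ with $|K|\le\Lambda$ and $|e^{(A+BK)t}|\le\Lambda e^{-t/\Lambda}$.
4. $V\le c\le\Lambda$ on a set $D$ that is star-shaped about $0$.

Put $\Omega=\{V<c+1/\Lambda\}$. Trajectories of cost below $c+1/\Lambda$ stay in $\Omega$. Thus the global bounds in (A1) can be arranged by cutting off the data outside a ball containing $\Omega$.

**Assumption (U).** Each $x\in\Omega$ has only one optimal control.

By Lemma 2, (U) says exactly that $\Omega$ contains no shocks. It holds whenever there is a locally Lipschitz optimal feedback on $\Omega$, which is the object sought in [1].

The data enter through $\Psi=\nabla\mathcal H$, where
$$\mathcal H(x,u,p)=L(x,u)+p\cdot b(x,u).$$
A map $\tilde\Psi$ is *$\sigma$-accurate* for $\Psi$ if $|\tilde\Psi(z)-\Psi(z)|\le\sigma$ for $|z|\le1/\sigma$. It is *relatively $\sigma$-accurate* if the error there is at most $\sigma^2|z|$.

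A *scheme of length $N$* is a list of $N$ instructions, starting from the input $x$ and zero vectors. Each instruction either forms a linear combination of two stored vectors with fixed scalar coefficients, or applies an oracle $\tilde\Psi$ to stored vectors and stores the blocks of the result. If $\tilde\Psi$ is a neural network of size $s$, the scheme is a network with skip connections of size $O(N(s+n+m))$.

### 1.3 New results

**Theorem 1 (no shocks, no curse).** For each $\Lambda$ and $\varepsilon\in(0,\frac12)$ there is a scheme of length $N$ and a tolerance $\sigma$, with
$$N+1/\sigma\le C(\Lambda)\,\varepsilon^{-O(1)},$$
such that the following holds. For all $n,m$, every problem satisfying (A) and (U), and every $\sigma$-accurate oracle for $\Psi$, the output $F$ satisfies
$$|F(x)-F^*(x)|\le\varepsilon\qquad(x\in D).$$
If the oracle is relatively $\sigma$-accurate, the error is at most $\varepsilon|x|$.

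The constant $C(\Lambda)$ grows rapidly with $\Lambda$. This matters for discretized PDEs, where $\Lambda$ grows with $n$. Quantitative regularity removes this dependence, and then no convexity of the Hamiltonian is needed.

**Assumption (R).** Let $H\in C^2(\mathbb R^{2n})$ with $\nabla H(0)=0$. Let $V\in C^2$ solve $H(x,\nabla V(x))=0$ on an open set containing a set $D\subset\{|x|\le\Lambda\}$ that is star-shaped about $0$. Put $b_*(x)=\nabla_pH(x,\nabla V(x))$. For every $x\in D$:

1. The solution $y_x$ of $\dot y=b_*(y)$, $y(0)=x$, exists for $t\ge0$. With $z_x=(y_x,\nabla V(y_x))$, we have $|z_x(t)|\le\Lambda e^{-t/\Lambda}|x|$ and $|D^2V(y_x(t))|\le\Lambda$.
2. Solutions of $\dot\eta=Db_*(y_x)\eta+r$ satisfy $\|\eta\|_W\le\Lambda(|\eta(0)|+\|r\|)$.
3. $D^2H$ is bounded by $\Lambda$ and $\Lambda$-Lipschitz on a ball about $0$ containing the $1$-neighborhood of the curve $z_x$.

Condition (R2) is Assumption 3 of [1].

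**Theorem 2 (polynomial in all constants).** Under (R), a scheme depending only on $\Lambda$ and $\varepsilon\in(0,\frac12)$, of length
$$N\le\Lambda^{O(1)}\,\varepsilon^{-1}\log^2(1/\varepsilon),$$
computes $\nabla V$ on $D$ with error at most $\varepsilon$ from any $\sigma$-accurate oracle for $\nabla H$, where $\sigma=(\varepsilon/\Lambda)^{O(1)}$. With a relatively $\sigma$-accurate oracle, the error is at most $\varepsilon|x|$.

This covers Isaacs equations of differential games. For our control problem,
$$H(x,p)=\min_u\mathcal H(x,u,p)=\ell(x)+p\cdot f(x)-\tfrac12|g(x)^\top p|^2 .$$

**Corollary 3 (stabilizing networks).** Consider a family of control problems satisfying either (A) and (U) with fixed $\Lambda$, or (A) and (R) for the value function with $\Lambda\le\mathrm{poly}(n)$. Suppose $\Psi$ has relatively $\sigma$-accurate, locally Lipschitz networks of size $\mathrm{poly}(n,m,1/\sigma)$.

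Then there are feedback networks of size $\mathrm{poly}(n,m,1/\varepsilon)$ with the following property. On every sublevel set of $V$ contained in $D$, the closed loop is exponentially stable, and its infinite-horizon cost from $x$ is at most $(1+\varepsilon)V(x)$.

The weights are explicit, so no training is needed. The hypothesis on $\Psi$ holds, for example, when $\ell$ is quadratic and $b$ is a polynomial given by a polynomial-size arithmetic circuit, cut off by a $C^2$ spline in $|x|^2$. Reverse-mode differentiation then represents $\Psi$ exactly with the activation $t_+^2$.

**Theorem 4 (shocks restore the curse).** There are absolute constants $\Lambda,\varepsilon_0$ with the following property. Consider problems satisfying (A), with constant $g$ and $\ell=\frac12|x|^2$. The task is to approximate within $\varepsilon_0$, for $x\in D$, either $V(x)$ or the initial value of some optimal control.

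(a) A randomized algorithm that succeeds with probability $2/3$ on every such problem in dimension $n\ge2$ needs at least $2^n/6$ pointwise queries to the data and their derivatives.

(b) There is a sequence of such problems, with $\Psi$ represented exactly by $t_+^2$-networks of size $O(n)$, for which no polynomial-size Boolean circuits perform the task on dyadic inputs, unless $\mathrm{NP}\subset\mathrm{P/poly}$.

Part (b) also excludes polynomial-size ReLU networks with rational weights of polynomial bit length.

**Method and credit.** The main new step is Proposition 5: without shocks, approximate solutions of Pontryagin's conditions are nearly globally optimal, uniformly in the dimension. Unrolling an iteration into a network is used in [5]. Continuation [12], penalization of the dynamics [13], and the link between uniqueness and differentiability [14] are classical. Lemma 6 adapts the forward–backward idea of Fathi [15]. The lower bounds use hidden bumps as in [16] and a theorem of Feige and Jozeph [17].

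**Scope.** The exponent in Theorem 1 is large and has not been optimized. We do not treat control constraints or the convergence of network training. Theorem 4 is a worst-case statement.

## 2. Preliminaries

In Sections 2–4, $C$ denotes constants depending only on $\Lambda$, and "small" means at most $1/C$.

A *process* is a pair $(y,u)\in W\times L^2$. Its *defect* is $w=\dot y-b(y,u)$, and $J_t$ denotes its cost on $[t,\infty)$. By (A1) and (A2),
$$\|y\|_W+\|u\|\le C\big(\sqrt{J(y,u)}+\|w\|\big).\tag{1}$$
Hence $V(x)\ge|x|^2/C$. Weak convergence in $W$ implies locally uniform convergence. The direct method therefore shows that $V$ is lower semicontinuous and that the infimum is attained when finite.

Let $X=(\nabla_pH,-\nabla_xH)$. This field is $C$-Lipschitz on balls of radius $C$. An *extremal* is a solution $z=(y,p)\in W$ of $\dot z=X(z)$, with control $u=-g(y)^\top p$.

**Lemma 1.** Suppose $\|y\|_W+\|u\|\le C$, and put $M=D_xb(y,u)+g(y)K$. Solutions of $\dot\eta=M\eta+r$ satisfy $\|\eta\|_W\le C(|\eta(0)|+\|r\|)$. The equation $-\dot p=M^\top p+r$ has exactly one solution in $W$, and $\|p\|_W\le C\|r\|$.

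*Proof.* We have $M=A+BK+M_1$ with $\|M_1\|\le C$. By variation of constants and Gronwall's lemma, the transition matrix satisfies
$$|\Phi(t,s)|\le\Lambda\exp\!\big(-(t-s)/\Lambda+\Lambda\|M_1\|\sqrt{t-s}\big)\le Ce^{-(t-s)/(2\Lambda)}.$$
A bounded solution of the adjoint equation must equal $\int_t^\infty\Phi(s,t)^\top r(s)\,ds$. Young's inequality bounds $\eta$ and $p$ in $L^2$ and $L^\infty$. The equations then bound their derivatives, since $|M|\le C(1+|u|)$. ∎

**Lemma 2.** (i) Let $V(x)\le c+1$. Then $V(x)\le C|x|^2$. Each optimal process from $x$ lifts to exactly one extremal $z=(y,p)$. It satisfies $\|z\|_W\le C|x|$ and
$$V(x+\xi)\le V(x)+p(0)\cdot\xi+C|\xi|^2\quad\text{for small }\xi.\tag{2}$$
In particular, $\Omega$ is open, and $V$ is $C$-Lipschitz on balls of radius $1/C$ centered in $\Omega$.

(ii) The following are equivalent: (U); $V$ is differentiable on $\Omega$; $V\in C^1(\Omega)$. They hold if there is a locally Lipschitz optimal feedback on $\Omega$. They imply that $p=\nabla V(y)$ along optimal extremals in $\Omega$, and that
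$$L(x,u)+\nabla V(x)\cdot b(x,u)=\tfrac12|u-F^*(x)|^2\qquad(x\in\Omega,\ u\in\mathbb R^m).\tag{3}$$

*Proof.* (i) Let $(y,u)$ be optimal, and let $p\in W$ solve
$$-\dot p=M^\top p+\nabla\ell(y)+K^\top u.\tag{4}$$
Let $y+\eta$ be the trajectory from $x+\xi$ under the control $u+K\eta+\omega$, where $d=|\xi|+\|\omega\|$ is small. Then
$$\dot\eta=M\eta+g(y)\omega+R,\qquad|R|\le C(1+|u|)|\eta|^2+C|\eta||\omega|.$$
By Lemma 1, the quantity $\mu(T)=\|\eta\|_{L^\infty(0,T)}+\|\eta\|_{L^2(0,T)}$ satisfies $\mu\le C(d+\mu^2+\mu d)$. Continuity in $T$ gives $\mu\le Cd$ for all $T$, so $\|R\|\le Cd^2$.

Expanding the cost and integrating $\frac d{dt}(p\cdot\eta)$, we find that the new cost is
$$V(x)+p(0)\cdot\xi+\int_0^\infty(u+g(y)^\top p)\cdot\omega\,dt+O(Cd^2).$$
Taking $\omega=0$ gives (2). Taking $\xi=0$ gives $u=-g(y)^\top p$, so $(y,p)$ is an extremal. Any lift solves (4) and is therefore unique.

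Inequality (2) at $x=0$ gives $V\le C|x|^2$ near $0$, hence on $\{V\le c+1\}$. The bound on $z$ follows from (1) and Lemma 1.

(ii) If $V$ is differentiable at $x$, then (2) forces $p(0)=\nabla V(x)$. This determines the extremal, so the optimal control is unique.

Conversely, assume (U), and write $p_x$ for $p(0)$. Let $x_k\to x$ in $\Omega$. The optimal extremals are bounded in $W$. Every subsequential limit is an extremal from $x$ of cost at most $V(x)$, so it is the optimal one. Thus $p_x$ is continuous in $x$. Applying (2) at $x$ and at $x+\xi$ gives
$$p_{x+\xi}\cdot\xi-C|\xi|^2\le V(x+\xi)-V(x)\le p_x\cdot\xi+C|\xi|^2 .$$
Hence $V\in C^1(\Omega)$ and $\nabla V(x)=p_x$. The same argument applies to the trajectories of a locally Lipschitz optimal feedback, since they depend continuously on $x$.

Tails of optimal processes are optimal, so $p=\nabla V(y)$. Finally, $H$ is constant along extremals and tends to $0$. Thus $H(x,\nabla V(x))=0$, which is (3). ∎

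Assume (U) until the end of Section 4, and put $\Omega'=\{V\le c+\frac3{4\Lambda}\}$.

**Lemma 3.** Let $(y,u)$ be a process with $J\le c+\frac1{2\Lambda}$ and small defect $w$. Then $y$ stays in $\Omega'$, and for every $t\ge0$,
$$\Big|J_t-V(y(t))-\tfrac12\int_t^\infty|u-F^*(y)|^2\Big|\le C\|w\|.\tag{5}$$

*Proof.* We have $y(t)\in\Omega$ for large $t$. On any interval $(t,\infty)$ where $y\in\Omega$, integration of (3) shows that the expression in (5) equals $\int_t^\infty\nabla V(y)\cdot w$. Since $|\nabla V(y)|\le C|y|$, this proves (5) there and gives $y\in\Omega'$ there. The set $\Omega'$ is closed and lies in the open set $\Omega$, so the interval extends to $[0,\infty)$. ∎

**Lemma 4.** An extremal of cost less than $c+1/\Lambda$ that has an optimal tail is optimal.

*Proof.* The trajectory lies in $\Omega$, since $V(y(t))\le J_t$. By continuity there is a least $t_0$ from which it is optimal. Suppose $t_0>0$.

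By Peano's theorem, the equation $\dot y=b(y,F^*(y))$ can be solved backward from $y(t_0)$ for a short time within $\Omega$. By (3), this arc followed by the optimal tail is optimal. Its lift is an extremal that agrees with the given one at $t_0$. Solutions of $\dot z=X(z)$ are unique, so the given extremal is optimal from an earlier time. This is a contradiction. ∎

## 3. Two dimension-free estimates

**Proposition 5.** There are $\gamma,\delta_0>0$, depending only on $\Lambda$, with the following property. Let $V(x)\le c$ and $\delta\le\delta_0$. Let $(y,u)$ be a process with $y(0)=x$, $J\le V(x)+\gamma$ and $\|w\|\le\delta$. Suppose that some $p\in W$ satisfies
$$\|\nabla_u\mathcal H(y,u,p)\|+\|\dot p+\nabla_x\mathcal H(y,u,p)\|\le\delta(1+\|p\|_W).$$
Then $\|p\|_W\le C$ and $J\le V(x)+C\delta$.

*Proof.* **Step 1: the costate is bounded.** The function $p$ solves (4) up to an error of norm $C\delta(1+\|p\|_W)$. For small $\delta$, Lemma 1 gives $\|p\|_W\le C$. Hence $z=(y,p)$ satisfies
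$$\dot z=X(z)+r,\qquad\|r\|+\|u+g(y)^\top p\|\le C\delta.$$
Applying (1) and Lemma 1 to tails gives $\sup_{[t,\infty)}|z|\le C(\sqrt{J_t}+\delta)$.

**Step 2: the tail is small.** Take $\gamma\le\frac1{2\Lambda}$. Since $\|y\|\le C$, there is $T\le C/\gamma$ with $|y(T)|^2\le\gamma$.

By (5) at time $0$, we have $\frac12\|u-F^*(y)\|^2\le\gamma+C\delta$. By (5) at time $T$, it follows that $J_T\le C(\gamma+\delta)$.

Let $\bar z=(\bar y,\bar p)$ be the optimal extremal on $[T,\infty)$ starting from $y(T)$. On this interval both $z$ and $\bar z$ are bounded by $\rho=C\sqrt{\gamma+\delta}$.

**Step 3: the tails are close.** In this step, norms are taken on $[T,\infty)$. Write
$$H(x,p)=\ell(x)+p\cdot Ax-\tfrac12|B^\top p|^2+H_1(x,p).$$
By (A1), $\nabla H_1$ is $C\rho$-Lipschitz on the ball of radius $\rho$. Thus $\zeta=(\eta,\pi)=z-\bar z$ satisfies $\eta(T)=0$ and
$$\dot\eta=A\eta-BB^\top\pi+e_1,\qquad\dot\pi=-A^\top\pi-\big(\nabla\ell(y)-\nabla\ell(\bar y)\big)+e_2,$$
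where $e=(e_1,e_2)$ obeys $\|e\|\le C\rho\|\zeta\|+C\delta$.

Integrating $\frac d{dt}(\eta\cdot\pi)$ and using (A2) gives
$$\|B^\top\pi\|^2+\|\eta\|^2/\Lambda\le\|e\|\,\|\zeta\|.$$
Write $A^\top\pi=(A+BK)^\top\pi-K^\top B^\top\pi$ in the second equation. Then (A3) gives
$$\|\pi\|\le C(\|B^\top\pi\|+\|\eta\|+\|e\|).$$
Together these yield $\|\zeta\|\le C\|e\|\le C\rho\|\zeta\|+C\delta$.

The constants $C$ so far do not depend on $\gamma$. Fix $\gamma$, and require $\delta_0\le\gamma$, so that $\rho\le1/\Lambda$ and $C\rho\le\frac12$. Then $\|\zeta\|\le C\delta$, and the equations give $\|\zeta\|_W\le C\delta$.

**Step 4: backward comparison.** Now $T\le C$. Continue $\bar z$ backward by $\dot{\bar z}=X(\bar z)$. For small $\delta$, Gronwall's lemma shows that it exists on $[0,T]$ and stays within $C\delta$ of $z$.

Its cost therefore differs from $J$ by at most $C\delta$, and is less than $c+1/\Lambda$. By Lemma 4, $\bar z$ is optimal from its own initial point. Using (2),
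$$J\le V(\bar y(0))+C\delta\le V(x)+C\delta.\qquad∎$$

The comparison extremal is allowed to start at a point other than $x$. This is why no second-order optimality condition is needed.

**Lemma 6.** For $x,x'\in\Omega'$, we have $|F^*(x)-F^*(x')|\le C|x-x'|^{1/3}$.

*Proof.* Implied constants here depend only on $\Lambda$. By Lemma 4, the optimal process $(y^*,u^*)$ from $x$ extends optimally to $[-1/C,\infty)$. Both components are $C$-Lipschitz in time. Take a small $e\in\mathbb R^m$ and put $s=|e|^{1/2}$.

Start at $x+g(x)e$ and apply $u^*-e/s$ on $[0,s]$. The trajectory stays within $C|e|$ of $y^*$. Since $g=g(x)+O(s)$ along it, it ends at $y^*(s)+O(s|e|)$. Its cost on $[0,s]$ exceeds that of $(y^*,u^*)$ by
$$-F^*(x)\cdot e+|e|^2/(2s)+O(s|e|).$$
Dynamic programming and the Lipschitz bound on $V$ give
$$V(x+g(x)e)\le V(x)-F^*(x)\cdot e+C|e|^{3/2}.$$

Next start at $y^*(-s)$ and apply $u^*+e/s$ on $[-s,0]$. The endpoint is $x+g(x)e+O(s|e|)$, and the extra cost is $F^*(x)\cdot e+O(|e|^{3/2})$. Optimality from time $-s$ gives
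$$V(x)\le V(x+g(x)e)+F^*(x)\cdot e+C|e|^{3/2}.$$

Using these two inequalities at $x$ and at a nearby $x'$, we obtain
$$|(F^*(x)-F^*(x'))\cdot e|\le C|x-x'|+C|e|^{3/2}.$$
Choose $|e|=|x-x'|^{2/3}$. For points that are not close, use the boundedness of $F^*$. ∎

## 4. Proof of Theorem 1: absolute error

**The discrete energy.** Fix a small $h>0$. Let $Z=(y_1,y_2,\dots;u_0,u_1,\dots)$ range over square-summable sequences, with the inner product weighted by $h$. For $x\in D$, put $y_0=x$ and
$$p_k=\frac1h\Big(b(y_k,u_k)-\frac{y_{k+1}-y_k}h\Big),\qquad E_x(Z)=h\sum_{k\ge0}\Big(L(y_k,u_k)+\frac h2|p_k|^2\Big).$$
The components of $\nabla E_x$ with respect to $u_k$ and $y_k$ are
$$\nabla_u\mathcal H(y_k,u_k,p_k),\qquad\nabla_x\mathcal H(y_k,u_k,p_k)+\frac{p_k-p_{k-1}}h.\tag{6}$$
Define $p_{-1}$ so that the second expression vanishes for $k=0$.

Let $y$ and $p$ be piecewise linear, with $y(kh)=y_k$ and $p(kh)=p_{k-1}$. Let $\hat y,u,\hat p$ equal $y_k,u_k,p_k$ on $[kh,(k+1)h)$. Then
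$$\|y-\hat y\|\le h\|\dot y\|,\qquad\sup|y-\hat y|\le\sqrt h\,\|\dot y\|,$$
and likewise for $p$.

Suppose $E_x(Z)\le c+1$. Then $\|\hat y\|+\|u\|\le C$ and $\|h\hat p\|\le C\sqrt h$. Since $\dot y=b(\hat y,u)-h\hat p$, we get
$$\|y\|_W\le C,\qquad\|w\|\le C\sqrt h,\qquad\big|E_x(Z)-J(y,u)-\tfrac h2\|\hat p\|^2\big|\le Ch.\tag{7}$$
Replacing $(\hat y,\hat p)$ by $(y,p)$ changes $\nabla_x\mathcal H$ and $\nabla_u\mathcal H$ pointwise by at most
$$C(1+|u|)\big((1+|p|)|y-\hat y|+|p-\hat p|\big).$$
The $L^2$ norm of this expression is at most $C\sqrt h(1+\|p\|_W)$.

Proposition 5 with $\delta=C\sqrt h$, together with (7), now gives a constant $C_1$ such that, for small $h$,
$$E_x(Z)\le V(x)+\tfrac\gamma2\ \text{ and }\ \|\nabla E_x(Z)\|\le\sqrt h\quad\Longrightarrow\quad E_x(Z)\le V(x)+C_1\sqrt h.\tag{8}$$

**The iteration.** Choose a ball of radius $C$ containing the $2$-neighborhoods of all the sets $\{E_x\le c+1\}$. On this ball, the sequences $(y_k,u_k,p_k)$ are bounded by $Ch^{-3}$, both in the weighted norm and entrywise. Moreover, $\Psi(0)=0$ and $\Psi$ is $C(1+R)^2$-Lipschitz on $\{|z|\le R\}$.

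Hence a number $1\le\Lambda_h\le Ch^{-O(1)}$ bounds the following on our ball, for all $x\in D$:

- the norm and the Lipschitz constant of $\nabla E_x$;
- the Lipschitz constant of $s\mapsto E_{sx}(Z)-V(sx)$ on $[0,1]$.

Put $N_0=\lceil8\Lambda_h^2/h\rceil$ and $x_j=jx/N_0$. Define
$$Z_0=0,\qquad Z_{j+1}=Z_j-G_j/\Lambda_h\qquad(0\le j<N_0).$$
Here $G_j$ is formula (6) for $\nabla E_{x_j}(Z_j)$, evaluated with the oracle for $k\le j+1$ and set to zero for larger $k$. The oracle also supplies $b=\nabla_p\mathcal H$.

By induction, $Z_j$ vanishes for $k>j$, so the exact gradient also vanishes for $k>j+1$. The iteration is thus a scheme of length $O(N_0^2)$. Each entry of $G_j$ uses a bounded number of oracle calls and has error at most $Ch^{-O(1)}\sigma$. We can therefore choose $1/\sigma\le Ch^{-O(1)}$ so that
$$\|G_j-\nabla E_{x_j}(Z_j)\|\le\sqrt h/2$$
whenever $Z_j$ is in the ball.

Let $e_j=E_{x_j}(Z_j)-V(x_j)$, and take $h$ so small that $C_1\sqrt h+h\le\gamma/2$. We claim that $e_j\le C_1\sqrt h+h$ for all $j$. We have $e_0=0$. If the claim holds at $j$, the step stays in the ball, and Taylor's inequality gives
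$$e_{j+1}\le e_j-\frac{\|\nabla E\|^2-\|G_j-\nabla E\|^2}{2\Lambda_h}+\frac{\Lambda_h}{N_0}\le e_j-\frac{\|\nabla E\|^2-h/2}{2\Lambda_h},$$
where $\nabla E=\nabla E_{x_j}(Z_j)$. If $\|\nabla E\|>\sqrt h$, then $e_{j+1}\le e_j$. Otherwise (8) gives $e_j\le C_1\sqrt h$, and $e_{j+1}\le e_j+h$. This proves the claim.

**The output.** For the process associated with $Z_{N_0}$, (5) and (7) give $\|u-F^*(y)\|\le Ch^{1/4}$. Let $F(x)$ be the mean of $u$ on $[0,\tau]$, where $\tau\in[h^{3/8},2h^{3/8}]$ is a multiple of $h$. Since $|y(t)-x|\le C\sqrt t$, Lemma 6 yields
$$|F(x)-F^*(x)|\le Ch^{1/4}\tau^{-1/2}+C\tau^{1/6}\le Ch^{1/16}.$$
Take $h=(\varepsilon/C)^{16}$. ∎

The final energy also approximates $V(x)$ within $C\sqrt h$.

## 5. Proof of Theorem 2: absolute error

Here $P$ denotes constants bounded by $\Lambda^{O(1)}$. Again put $X=(\nabla_pH,-\nabla_xH)$.

**Step 1: a linear estimate.** We claim that, for $x\in D$ and $\zeta=(\eta,\pi)\in W$,
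$$\|\zeta\|_W\le P\big(|\eta(0)|+\|\dot\zeta-DX(z_x)\zeta\|\big).\tag{9}$$

Differentiating $H(x,\nabla V(x))=0$ shows that the graph of $\nabla V$ is invariant under the flow of $X$. Its tangent spaces are therefore invariant under the linearized flow. Put
$$\Pi=D^2V(y_x),\qquad M=Db_*(y_x)=H_{px}+H_{pp}\Pi.$$
If $\Phi$ is a fundamental matrix of $M$, then $(\Phi,\Pi\Phi)$ solves the linearized Hamiltonian system. Thus $\Pi$ is $C^1$ in time, and $\dot\Pi+\Pi M=-H_{xx}-H_{xp}\Pi$.

Let $(r_1,r_2)=\dot\zeta-DX(z_x)\zeta$ and $q=\pi-\Pi\eta$. Then $q\in W$ and
$$\dot\eta=M\eta+H_{pp}q+r_1,\qquad\dot q=-M^\top q+r_2-\Pi r_1.$$
Let $\chi$ solve $\dot\chi=M\chi+q$ with $\chi(0)=0$. Integrating $\frac d{dt}(q\cdot\chi)$ and using (R2) gives
$$\|q\|^2\le\|r_2-\Pi r_1\|\,\Lambda\|q\|.$$
This bounds $q$. Then (R2) bounds $\eta$, and the equation bounds $\dot\zeta$. This proves (9).

The map $x\mapsto z_x$ is continuous in the supremum norm, by continuous dependence and (R1). For $x'\in D$ near $x$, the difference $\zeta=z_{x'}-z_x$ satisfies $|\dot\zeta-DX(z_x)\zeta|\le\Lambda|\zeta|^2$. By (9), $\|\zeta\|_W\le P|x'-x|$. Hence $s\mapsto z_{sx}$ is $P$-Lipschitz from $[0,1]$ to $W$.

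**Step 2: least squares.** Let $h\le1/P$, with $1/h$ an integer. For $z=(y,p)\in W$, let $\hat z=z(kh)$ on $[kh,(k+1)h)$, and define
$$R_x(z)=\big(\dot z-X(\hat z),\ y(0)-x\big)\in L^2\times\mathbb R^n.$$
We have $\|z-\hat z\|\le h\|z\|_W$ and $\sup|\hat z|\le\|z\|_W$. Also, $z_x,\dot z_x,\ddot z_x$ are bounded by $Pe^{-t/\Lambda}$. It follows that $\|R_x(z_x)\|\le Ph$.

By (R3), $DR_x$ is bounded by $P$ and $P$-Lipschitz on the unit ball of $W$ about $z_x$. It differs from the operator in (9) by at most $P(h+\|z-z_x\|_W)$. Therefore
$$\|DR_x(z)\zeta\|\ge\|\zeta\|_W/P\qquad\text{when }\|z-z_x\|_W\le1/P.$$

Let $T=\lceil1+\Lambda\log(1/h)\rceil$. Let $W_h\subset W$ consist of the piecewise linear functions on the grid that vanish for $t\ge T$, and let $Q$ be the orthogonal projection onto $W_h$. Cutting off $z_x$ on $[T-1,T]$ and interpolating shows that $\|Qz_x-z_x\|_W\le Ph$.

On $W_h$ consider the step
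$$z^+=z-\alpha\,Q\,DR_x(z)^*R_x(z).\tag{10}$$
Put $e=z-Qz_x$, and suppose $\|e\|_W\le1/P$. Then
$$\|R_x(z)-DR_x(z)e\|\le P(\|e\|_W^2+h).$$
The operator $Q\,DR_x(z)^*DR_x(z)$ on $W_h$ is self-adjoint, with spectrum in $[1/P_0,P_0]$ for some $P_0=\Lambda^{O(1)}$. Take $\alpha=1/P_0$. Then there are $\kappa,\rho\in[1/P,1)$, independent of $h$, such that
$$\|e\|_W\le\rho\quad\Longrightarrow\quad\|e^+\|_W\le(1-\kappa)\|e\|_W+Ph.\tag{11}$$
This remains true if (10) is computed with error $Ph$.

**Step 3: continuation.** Start with $z=0$ at the point $0$. Move to $x$ in $P$ equal increments, performing one step (10) at each point. Choose the increments so that each moves $Qz_{sx}$ by at most $\kappa\rho/2$. Choose $h$ so that the last term of (11) is at most $\kappa\rho/2$. Then $\|e\|_W\le\rho$ throughout.

After $\lceil\kappa^{-1}\log(1/h)\rceil$ further steps at $x$, we have $\|z-z_x\|_W\le Ph$. In particular, $|p(0)-\nabla V(x)|\le Ph$. Take $h$ of order $\varepsilon/P$ and output $p(0)$.

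**Step 4: implementation.** Let $z_k=z(kh)$ and $r_k=(z_{k+1}-z_k)/h-X(z_k)$. The direction in (10) is the Riesz representative in $W_h$ of the functional
$$\zeta=(\eta,\pi)\ \mapsto\ (y(0)-x)\cdot\eta(0)+\sum_k\Big(r_k\cdot(\zeta_{k+1}-\zeta_k)-h\,\big(DX(z_k)^\top r_k\big)\cdot\zeta_k\Big).$$
It is found by solving a positive definite tridiagonal system with fixed scalar coefficients. This takes $O(T/h)$ instructions.

Write $X=\mathcal J\nabla H$, with $\mathcal J$ the symplectic matrix. By symmetry of the Hessian, $DX(z_k)^\top r_k=D^2H(z_k)\mathcal J^\top r_k$. Replace this vector by
$$h^{-3}\big(\nabla H(z_k+h^3\mathcal J^\top r_k)-\nabla H(z_k)\big).$$
We have $|r_k|\le P/\sqrt h$. With oracle tolerance $\sigma=h^5$, the errors in $r_k$ and $DX(z_k)^\top r_k$ are therefore at most $Ph^2$. The error in the step is at most $Ph^2\sqrt T\le Ph$, as allowed.

The total length is at most $Ph^{-1}\log^2(1/h)$. ∎

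## 6. Relative error and stabilization

**Relative error in Theorems 1 and 2.** A relatively accurate oracle vanishes at $0$, so the output at $x=0$ is $0$. For $x\in D\setminus\{0\}$, put $r=\min(|x|,1)$. Replace the data by
$$f(r\,\cdot)/r,\qquad g(r\,\cdot),\qquad\ell(r\,\cdot)/r^2,\qquad H(r\,\cdot)/r^2,$$
and replace $D$ by the segment $[0,x/r]$. Then $V$ becomes $V(r\,\cdot)/r^2$.

Assumption (R) is preserved. For (A) and (U), take as the new $c$ the maximum of the new value function on the segment. By Lemma 2(i) this is at most $C(\Lambda)$. The new $\Omega$ lies in $\Omega/r$. So (A) and (U) hold with a larger constant depending only on $\Lambda$, and we use the scheme for that constant.

The oracle $\tilde\Psi(r\,\cdot)/r$ is $\sigma$-accurate for the rescaled problem. All other instructions are linear, so the scheme with this oracle and input $x/r$ returns $F(x)/r$. The absolute bound for the rescaled problem gives an error of at most $\varepsilon r\le\varepsilon|x|$. ∎

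**Proof of Corollary 3.** In the case of (R), note that $g(x)^\top p=\nabla_u\mathcal H(x,0,p)$. Thus $\nabla H$ requires two calls to $\Psi$, and passing from $\nabla V$ to $F^*$ requires one more. By (A1), these compositions change tolerances only polynomially.

In both cases we obtain a network $F$ of the asserted size with $|F-F^*|\le\varepsilon_1|x|$ on $D$, where $\Lambda\varepsilon_1^2=\varepsilon\le\frac12$. By (3) and (A2), along the closed loop in $D$,
$$\frac d{dt}V(y)=-L(y,F(y))+\tfrac12|F(y)-F^*(y)|^2\le-(1-\varepsilon/2)\,L(y,F(y)).$$
The right side is negative away from $0$, so every sublevel set contained in $D$ is invariant. Integration bounds the cost by $V(x)/(1-\varepsilon/2)\le(1+\varepsilon)V(x)$. Exponential stability follows because $L\ge|y|^2/\Lambda$ and $V$ is comparable to $|y|^2$. ∎

## 7. Proof of Theorem 4

**A control problem that performs a search.** Let $s$ be the $C^2$ function equal to $(15a-10a^3+3a^5)/8$ on $[-1,1]$ and to $\operatorname{sign}a$ elsewhere. It is odd and nondecreasing, and $s(a)\ge a$ on $[0,1]$.

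Let $\varphi(z,\xi)\in[0,1]$ have first and second derivatives bounded by an absolute constant. Suppose it vanishes for $|z|\le\rho$, with $\rho>0$ absolute. For a small absolute $\nu>0$, consider
$$\dot a=-\nu a-\varphi(z,\xi)s(a),\qquad\dot z=u,\qquad\dot\xi=-\nu\xi,$$
with $x=(a,z,\xi)$ and $\ell=\frac12|x|^2$. The feedback $u=-z$ gives $V\le|x|^2/(4\nu)$. Hence (A) holds on $D=\{|x|\le3\}$ with an absolute $\Lambda$.

Start at $x=(1,0,\xi_0)$ with $|\xi_0|\le2$. Suppose that $\varphi(\cdot,\xi(t))$ equals a fixed function $\varphi_0$ for $t\le T:=1/(2\nu)$. Let $V_0=V(x)-|\xi_0|^2/(4\nu)$, which removes the cost of $\xi$.

For an optimal process, let $t_1$ be the infimum of the times at which $\varphi>0$. Since $\nabla\varphi=0$ wherever $\varphi=0$, Lemma 2(i) gives $\ddot z=z$ before $t_1$. Thus
$$z(t)=u(0)\sinh t,\qquad a(t)=e^{-\nu t}\qquad(t\le t_1).$$

*Case No: $\varphi_0\equiv0$.* Then $t_1\ge T$, so $V_0\ge(1-e^{-1})/(4\nu)$. The control $u=0$ gives $V_0\le1/(4\nu)$. The cost of $(z,u)$ on $[0,T]$ is $\frac14|u(0)|^2\sinh(1/\nu)$. Hence
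$$|u(0)|\le\big(\nu\sinh(1/\nu)\big)^{-1/2}.$$

*Case Yes: $\varphi_0(\theta)=1$ for some $|\theta|\le1$.* Put $\lambda=\log(1/\nu)$. Move $z$ to $\theta$ in unit time, wait there for time $\lambda$, and return in unit time. After the wait, $a\le\nu$. Thus, for small $\nu$,
$$V_0\le\tfrac32(\lambda+2)+\nu/4\le2\lambda.$$
An optimal process has $a^2\ge1/e$ up to time $\min(t_1,T)$. For small $\nu$ this forces $t_1\le11\lambda$. Since $|z(t_1)|\ge\rho$, we get $|u(0)|\ge\rho\nu^{11}$.

Fix $\nu$ small enough. Then the two cases are separated by an absolute gap, both in $V_0$ and in $|u(0)|$. Choose $\varepsilon_0$ below half of each gap. Either approximation task then distinguishes the cases.

**(a)** Omit $\xi$, and let $z\in\mathbb R^d$ with $d=n-1$. By volume comparison, a maximal $\frac14$-separated subset of $\{\frac12\le|z|\le1\}$ has at least $(1-2^{-d})4^d\ge2^d$ points $\theta_i$. Let $\varphi_i$ be a fixed radial bump of height $1$ and radius $\frac1{10}$ centered at $\theta_i$. The supports are disjoint.

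Run an algorithm making at most $q$ queries on $\varphi=0$. Its queries meet at most $q$ supports. For a uniformly random $i$, with probability at least $\frac23-q2^{-d}$ it answers No without meeting the support of $\varphi_i$. It then gives the same answer on $\varphi_i$, where that answer is wrong. Thus $q\ge2^d/3$.

**(b)** A *factor graph* specifies the variables $i(j,1),i(j,2),i(j,3)$ of each clause $j\le M$ of a 3-CNF formula, but not their signs $e_{jk}\in\{\pm1\}$. We use the following result of Feige and Jozeph [17, Theorem 3].

> There are $\gamma_0\in(0,\frac12)$ and a family of factor graphs with the following property. Unless $\mathrm{NP}\subset\mathrm{P/poly}$, no polynomial-size circuits distinguish signs that give a satisfiable formula from signs for which every assignment violates at least a fraction $\gamma_0$ of the clauses.

Fix such a graph, and let $d_i\ge1$ be the number of occurrences of variable $i$. Let $\alpha_i$ and $\beta$ be the largest powers of two not exceeding $\sqrt{d_i/(3M)}$ and $1/\sqrt{3M}$, respectively. Define
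$$G(z,\xi)=\frac1M\sum_{j=1}^M\prod_{k=1}^3\frac{1-s(\xi_{jk}/\beta)\,s\big(z_{i(j,k)}/\alpha_{i(j,k)}\big)}2 .$$
In a direction $(z',\xi')$, the second derivative of $G$ and the square of its first derivative are bounded by an absolute multiple of
$$\frac1M\sum_{j,k}\Big(\frac{|\xi'_{jk}|^2}{\beta^2}+\frac{|z'_{i(j,k)}|^2}{\alpha_{i(j,k)}^2}\Big)\le12\big(|\xi'|^2+|z'|^2\big).$$
Let $\varphi=\chi(G)$, where $\chi$ is a $C^2$ spline with values in $[0,1]$, $\chi(0)=1$, and $\chi=0$ on $[\gamma_0/8,\infty)$. Since $G(0,\xi)=\frac18$, the function $\varphi$ vanishes for $|z|\le\rho$ with an absolute $\rho$.

The resulting control problem depends only on the graph. Products, $C^2$ splines and their derivatives are represented exactly by $t_+^2$-networks. Hence its map $\Psi$ is such a network of size $O(n)$.

Encode the signs in the dyadic initial state $\xi_0=2\beta e$. Then $|\xi_0|\le2$, and $s(\xi_{jk}(t)/\beta)=e_{jk}$ for $t\le T$.

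If the formula is satisfiable, a satisfying assignment gives a point $\theta$ with $\theta_i=\pm\alpha_i$, $|\theta|\le1$ and $G=0$. This is Case Yes.

Suppose instead that every assignment violates a fraction $\gamma_0$ of the clauses. Round any $z$ to its signs. Each violated clause has product at least $\frac18$, so $G\ge\gamma_0/8$. This is Case No.

Polynomial-size circuits for either task would therefore distinguish the two kinds of formulas. ∎
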